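# All extremal extensions of Choi's map with diagonal symmetry: an exact test for bound entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all extremal positive maps on $3\times3$ matrices that share the covariance of Choi's map under diagonal unitaries. Up to local filters, the indecomposable ones form an explicit four-parameter family, labelled by the shape of a triangle and a complex number. The extensions of Osaka and of Sengupta and Arvind are all equivalent to Choi's map, and the exposed maps of Ha and Kye are the equilateral case. Together with the partial transpose, the family decides the separability of every two-qutrit state with this symmetry, and no algebraic family of covariant maps with fewer parameters does so. We construct bound entangled states that the new maps detect and that every local filtering of Choi's map misses.

## I. Introduction

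Entanglement is the resource behind much of quantum information processing, and recognizing it in a mixed state is a basic problem. A bipartite state is separable if it is a mixture of product states, and entangled otherwise. Every entangled state is revealed by some positive map [1]. Transposition suffices for $2\otimes2$ and $2\otimes3$ systems. Two qutrits, however, have entangled states that are positive under partial transpose (PPT). These bound entangled states are revealed only by indecomposable maps, and the strongest such maps are extremal.

The first example is due to Choi [2], and its extremality over the complex numbers was proved by Ha [3]. Osaka extended it to a family [4]. Sengupta and Arvind [5] showed that rescaling the variables of an extremal bi-quadratic form preserves extremality. They obtained a three-parameter extension of Choi's map, and PPT states that it detects while Choi's map does not. Both extensions arise from Choi's map by diagonal local filters.

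Inequivalent extremal maps were found by Ha and Kye [6], building on Cho, Kye and Lee [7]. They form a two-parameter family of cyclically symmetric exposed maps. Skowronek used maps of this kind to show that no finite set of positive maps, even with filters, detects all two-qutrit entanglement [8]. Without cyclic symmetry, positivity and optimality have been studied in subclasses [9,10]. Other extremal maps have been built from prescribed zeros [11], and recent work treats indecomposability in special qutrit families [12].

The states with the corresponding symmetry are studied in [13–15]. Johnston and MacLean gave a sufficient condition for their separability [13], and semidefinite hierarchies give necessary conditions [15]. To our knowledge, neither the list of extremal covariant maps nor an exact description of the separable states was known.

The present paper supplies both. Theorem 1 lists all extremal covariant maps on $M_3$ in closed form and identifies the exposed ones. Theorem 2 gives the separability criterion, which also applies to both families of states in [5]. Theorem 3 constructs bound entangled states beyond the reach of the maps in [2,4–6].

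Section II reduces the problem to the singular points of a cubic. Section III contains the classification, followed by the applications to states and their robustness. Section IV concludes.

## II. Bi-quadratic forms and covariant maps

A hermiticity preserving map $\Phi$ on $M_3$ corresponds bijectively to the form
$$F(x,y)=y^\dagger\Phi(xx^\dagger)y,\qquad x,y\in\mathbb C^3 .$$
The map is positive exactly when $F\ge0$. We use complex variables because real ones do not determine the map [3]. A *zero* of $F$ is a pair of non-zero vectors, each taken up to a scalar, with $F(x,y)=0$.

**Definition:** A non-zero positive form $F$ is *extremal* if $0\le G\le F$ implies that the form $G$ is a multiple of $F$. It is *exposed* if every positive form vanishing at all zeros of $F$ is a multiple of $F$.

**Definition:** A *filtering* of $F$ is a form $F(Px,Qy)$ with $P,Q$ invertible. Forms related in this way are *equivalent*. The filtering is *diagonal* if $P$ and $Q$ are.

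**Definition:** $F$ is *covariant* if $F(Dx,Dy)=F(x,y)$ for all diagonal unitaries $D$. The cone of covariant positive forms is denoted by $\mathcal P$.

Put $z_i=\bar x_iy_i$. Comparing monomials shows that the covariant maps and forms are
$$\Phi(B)=H\circ B+\operatorname{diag}\Big(\sum_{j\ne i}a_{ij}b_{jj}\Big),\qquad F=z^\dagger Hz+\sum_{i\ne j}a_{ij}|y_ix_j|^2 .\tag{1}$$
Here $H$ is hermitian with diagonal entries $h_i$, the matrix $A=(a_{ij})$ is real with zero diagonal, and $\circ$ is the entrywise product. The exchange $(x,y)\to(\bar y,\bar x)$ fixes $H$ and transposes $A$.

By a *square* we mean a form
$$\Big|\sum_i c_iz_i\Big|^2\qquad\text{or}\qquad|c\,y_ix_j+c'\,y_jx_i|^2\quad(i\neq j).$$
These correspond to maps $B\mapsto VBV^\dagger$ and $B\mapsto VB^TV^\dagger$, which are known to be extremal [16].

### A. Connection with a cubic

Unless stated otherwise, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and *edge $k$* is the pair $\{i,j\}$. Positivity requires $h_i\ge0$ and $a_{ij},a_{ji}\ge0$. Put $w_k=\sqrt{h_ih_j}$ and $\sigma_k=\sqrt{a_{ij}a_{ji}}$. For $x,y$ supported on edge $k$,
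$$\begin{aligned}F={}&\big(\sqrt{h_i}|z_i|-\sqrt{h_j}|z_j|\big)^2+\big(\sqrt{a_{ij}}|y_ix_j|-\sqrt{a_{ji}}|y_jx_i|\big)^2\\&+2\big[(w_k+\sigma_k)|z_iz_j|+\operatorname{Re}(H_{ij}\bar z_iz_j)\big].\end{aligned}\tag{2}$$
Thus $F$ is non-negative on the edges exactly when
$$h_i\geq0,\qquad a_{ij},a_{ji}\ge0,\qquad|H_{ij}|\le w_k+\sigma_k\qquad(k=1,2,3).\tag{3}$$
Conditions of this kind, and the determinant used below, appear in [7,9,10]. Let $\mathcal E\supset\mathcal P$ be the convex cone defined by (3).

Edge $k$ is *tight* if $H_{ij}=-(w_k+\sigma_k)\omega_k$ with $|\omega_k|=1$, and *slack* otherwise. It is *strongly tight* if in addition $w_k\sigma_k>0$. On a tight edge,
$$F=\big|\sqrt{h_i}\,z_i-\omega_k\sqrt{h_j}\,z_j\big|^2+\big|\sqrt{a_{ij}}\,y_ix_j-\omega_k\sqrt{a_{ji}}\,y_jx_i\big|^2.\tag{4}$$
By convexity, every form in $\mathcal E$ that involves only one edge is a sum of squares.

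**Lemma 1.** Let $F\in\mathcal E$ have $h_i,h_j>0$ and $(a_{ij},a_{ji})\ne(0,0)$.

(a) $F$ has a zero supported on edge $k$ with $x_ix_j\ne0$ if and only if the edge is strongly tight. These zeros then form one circle $\{(Dx,Dy)\}$.

(b) Let the edge be tight and let $F'\in\mathcal E$. Suppose that $F-F'\in\mathcal E$, or that the edge is strongly tight and $F'$ vanishes on its circle. Then there are $\tau,\lambda_k\ge0$ with
$$(h_i',h_j')=\tau(h_i,h_j),\quad(a_{ij}',a_{ji}')=\lambda_k(a_{ij},a_{ji}),\quad H_{ij}'=-(\tau w_k+\lambda_k\sigma_k)\omega_k.\tag{5}$$

**Proof:** At a zero, the three non-negative terms of (2) vanish. They fix $|z_i/z_j|$, $|y_ix_j/y_jx_i|$ and the phase of $\bar z_iz_j$. This gives (a) and the second case of (b). In the first case put $F''=F-F'$. Then
$$|H_{ij}|\le|H'_{ij}|+|H''_{ij}|\le w_k'+\sigma_k'+w_k''+\sigma_k''\le w_k+\sigma_k=|H_{ij}| .$$
The last inequality is Cauchy–Schwarz. Equality throughout gives (5). ∎

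The determinant $C(p)=\det\Phi(xx^\dagger)$ is a cubic form in $p_i=|x_i|^2$. We consider it on the triangle $\Delta=\{p_i\ge0,\ \sum p_i=1\}$. A *singular zero* is a point where $C$ and its gradient vanish.

**Lemma 2.** Let $F\in\mathcal E$.

(a) If $C$ has a singular zero in the interior of $\Delta$, then $F$ is positive.

(b) If $F$ is positive and $C$ has no singular zero in $\Delta$, then all forms in $\mathcal E$ sufficiently near $F$ are positive.

**Proof:** By (3), all $2\times2$ principal blocks of $\Phi(xx^\dagger)$ are positive semi-definite. Hence $F$ is positive if and only if $C\ge0$ on $\Delta$. On the boundary of $\Delta$ the matrix is block diagonal, so $C\ge0$ there.

(a) On a chord through the singular zero, $C=t^2(\mu+\nu t)$. The affine factor is non-negative at both ends, hence on the whole chord.

(b) Otherwise there are non-positive $F_n\in\mathcal E$ converging to $F$. Their cubics have negative minima at interior points of $\Delta$. At a limit of these points, $C$ and its derivatives along $\Delta$ vanish. By homogeneity this limit is a singular zero. ∎

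**Lemma 3.** Let $F$ span an extreme ray of $\mathcal P$, and suppose that it is not a square. Then all $h_i>0$, and no row or column of $A$ is zero. The cubic has a singular zero in $\Delta$, and no vertex is a singular zero.

**Proof:** If $h_k=0$, then $F$ is a sum of three forms in $\mathcal E$, each involving one edge. It is therefore a sum of squares, which is excluded.

At fixed $p$ in the interior, $F$ is the quadratic form in $z$ with matrix $H+\operatorname{diag}(\sum_ja_{ij}p_j/p_i)$. If row $k$ of $A$ is zero, completing the square gives $F\ge|(Hz)_k|^2/h_k$. Extremality then makes $F$ a square. Columns are handled by the exchange of $x$ and $y$.

Suppose there is no singular zero, and choose a pair with $a_{ij}>0$. Let $G$ be the second square in (4) if that edge is strongly tight, and $G=|y_ix_j|^2$ otherwise. For small $\varepsilon$, both $F\pm\varepsilon G$ lie in $\mathcal E$. By Lemma 2(b) they are positive, contradicting extremality.

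Finally, suppose that $C(1,0,0)=h_1a_{21}a_{31}=0$, say $a_{21}=0$. Then $a_{31},a_{23}>0$, and $C(1,0,p_3)=h_1a_{31}a_{23}\,p_3+O(p_3^2)$. So the vertex is not singular. ∎

## III. The extremal maps and their bound entangled states

Choose angles $\gamma_1,\gamma_2,\gamma_3\in[0,\pi)$ with sum $\pi$, and let $\gamma_{\rm med}$ be their median. Choose a complex number $\zeta=\alpha+i\beta\notin[-1,1]$, and define $\kappa$, $R>0$ and $\psi\in[0,\pi)$ by
$$\kappa=\tfrac12(|\zeta|^2-1),\qquad Re^{i\psi}=\kappa+i|\beta|.$$
Geometrically, $\psi$ is the angle under which the segment $[-1,1]$ is seen from $\zeta$. Put
$$u_k=\begin{cases}R+\kappa\cos\gamma_k,&\gamma_k+\psi\le\pi,\\|\beta|\sin\gamma_k,&\gamma_k+\psi\ge\pi.\end{cases}$$
The two expressions agree on the common boundary. Let $F_{\gamma,\zeta}$ be the form (1) with
$$\begin{gathered}h_i=1,\qquad a_{ij}=u_k+\beta\sin\gamma_k,\qquad a_{ji}=u_k-\beta\sin\gamma_k,\\H_{ij}=-(u_k+\cos\gamma_k)+i\alpha\sin\gamma_k .\end{gathered}\tag{6}$$

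**Theorem 1.**

(a) Every $F_{\gamma,\zeta}$ is positive.

(b) A covariant form is extremal among all positive forms if and only if it is a non-zero square or a diagonal filtering of some $F_{\gamma,\zeta}$ with
$$\gamma_{\rm med}+\psi\le\pi.\tag{7}$$
The same list gives the extreme rays of $\mathcal P$. The forms $F_{\gamma,\zeta}$ in the list are indecomposable.

(c) $F_{\gamma,\zeta}$ is exposed if and only if all $\gamma_k>0$ and (7) is strict.

(d) Two exposed members are equivalent if and only if their angles differ by a permutation and their values of $\zeta$ differ by the sign of that permutation.

For example, $\gamma_k=\pi/3$ and $\zeta=\pm i/\sqrt3$ give $\psi=2\pi/3$ and the two versions of Choi's map. The maps of [4,5] are their diagonal filterings. The exposed maps of [6] are the exposed members with $\gamma_k=\pi/3$.

**Proof:** In Steps 1–3, $F$ is a form as in Lemma 3. We write $\mathbf 1=(1,1,1)$.

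*Step 1: a singular zero in the interior.* Take $x$ over this point. Each $2\times2$ principal block of $\Phi(xx^\dagger)$ is positive definite, because the remaining column of $A$ adds a non-zero diagonal term to it. So the kernel is spanned by one vector $y$, which has no zero entry. After a diagonal filtering, $x=y=\mathbf 1$.

Any form in $\mathcal P$ that vanishes at $(\mathbf 1,\mathbf 1)$ is stationary there. This means $H\mathbf 1+A\mathbf 1=H\mathbf 1+A^T\mathbf 1=0$. The general solution is
$$a_{ij}=s_k+c,\qquad a_{ji}=s_k-c,\qquad H_{ij}=-(s_k+g_k)+i\theta,\tag{8}$$
with $s_k,c,\theta$ real and $g_k=\frac12(h_i+h_j-h_k)$.

Conversely, for any form of this shape the adjugate of $\Phi(\mathbf 1\mathbf 1^\dagger)$ is a multiple of $\mathbf 1\mathbf 1^\dagger$. Stationarity in $x$ then makes $C$ singular at the centre of $\Delta$. By Lemma 2(a), the form is positive exactly when (3) holds.

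After squaring, the condition on edge $k$ becomes
$$s_k\ge|c|,\qquad w_k\sigma_k-g_ks_k\ge\tfrac12(c^2+\theta^2-\delta),\tag{9}$$
where $\sigma_k=\sqrt{s_k^2-c^2}$, and $\delta=w_k^2-g_k^2$ does not depend on $k$. At most one $g_k$ is negative, since $g_i+g_j=h_k>0$. If $\delta\le0$, some $g_k\ge w_k$, and (9) forces $c=\theta=\delta=0$.

*Step 2: a singular zero on a side, say $p_3=0$.* The $(3,3)$ entry of $\Phi(xx^\dagger)$ is positive. So the upper block is singular, and its kernel vector has two non-zero entries. Filter so that $x=y=(1,1,0)$. Stationarity gives
$$h_1=h_2=:h,\qquad a_{12}=a_{21}=:s_3,\qquad H_{12}=-(h+s_3).\tag{10}$$
Put $r=a_{31}+a_{32}>0$, $r'=a_{13}+a_{23}>0$ and $b=H_{13}+H_{23}$. Expanding the determinant gives
$$C(1,1,p_3)=(h+s_3)(rr'-|b|^2)\,p_3+O(p_3^2).$$
Hence $rr'=|b|^2$, and by rescaling $x_3$ and $y_3$ we arrange $r=r'=-b$. These equalities say that (8) holds on edges 1 and 2, with $g_2=-g_1=:g$. The conditions on those edges are again (9), with $\delta=hh_3-g^2$.

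More generally, any form in $\mathcal P$ that is $O(t^4)$ at $x=y=(1,1,t)$ has this shape. Indeed it satisfies (10), and its non-negative quadratic part $r'|x_3|^2+r|y_3|^2+2\operatorname{Re}(b\,\bar x_3y_3)$ vanishes at $x_3=y_3=1$.

There is one further condition. For $v\in\mathbb R^3$ and real $t$, consider
$$x=\big(1+\tfrac{t^2}2(v_1+v_3),\,1,\,t\big),\qquad y=\big(1+\tfrac{t^2}2(v_1-v_3)+it^2v_2,\,1,\,t\big).\tag{11}$$
Substitution gives $F=t^4q(v)+O(t^6)$, where
$$q(v)=hv_1^2+(h+s_3)v_2^2+s_3v_3^2-2gv_1-2\theta v_2+2cv_3+h_3 .$$
Positivity requires $q\ge0$. With $u=s_3/h$, this reads
$$\delta\ge\frac{\theta^2}{1+u}+\frac{c^2}{u},\tag{12}$$
where $u=0$ is allowed only if $c=0$, the last term then being absent.

We call the shapes in Steps 1 and 2 the *interior* and *boundary normal forms*.

*Step 3: solving the inequalities.* In either normal form, increasing $s_k$ adds a multiple of $|\pi_k|^2$, where $\pi_k=x_iy_j-x_jy_i$.

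Suppose that $c=0$ and $\theta^2\le\delta$. Then setting all $s_k=0$ leaves a positive form. In the interior case this follows from (9). In the boundary case the remaining form is
$$h|z_1-z_2|^2-2\operatorname{Re}\big[(g-i\theta)\bar z_3(z_1-z_2)\big]+h_3|z_3|^2\ge0 .$$
Since $A\ne0$, this contradicts extremality. Therefore $\delta>0$ and
$$\zeta:=(\theta+ic)/\sqrt\delta\notin[-1,1].$$

Define $\cos\gamma_k=g_k/w_k$, so that $\sin\gamma_k=\sqrt\delta/w_k$. In the interior case these are the angles of the triangle with sides $\sqrt{h_k}$. In the boundary case $\gamma_1+\gamma_2=\pi$, and we put $\gamma_3=0$. With $u=s_k/w_k$, condition (9) becomes
$$u\ge|\beta|\sin\gamma_k,\qquad\sqrt{u^2-\beta^2\sin^2\gamma_k}-u\cos\gamma_k-\kappa\sin^2\gamma_k\ge0 .$$
The left side of the second inequality is strictly increasing in $u$. At $u=|\beta|\sin\gamma_k$ it equals $-R\sin\gamma_k\sin(\gamma_k+\psi)$. If $\gamma_k+\psi<\pi$, it vanishes at $u=R+\kappa\cos\gamma_k$, where the square root equals $\kappa+R\cos\gamma_k>0$.

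Thus (9) is equivalent to $s_k/w_k\ge u_k$. Likewise, (12) says $u>0$ and $u^2-2\kappa u-\beta^2\ge0$, that is, $s_3/h\ge R+\kappa=u_3$.

Now rescale $x_i$ and $y_i$ by $h_i^{-1/4}$. Every normal form with $h_i>0$, $\delta>0$ and $\zeta\notin[-1,1]$ that satisfies the inequalities becomes
$$F_{\gamma,\zeta}+\sum_kt_k|\pi_k|^2,\qquad t_k\ge0.\tag{13}$$
When all $\gamma_k>0$, Step 1 shows that $F_{\gamma,\zeta}$ is positive, with a zero at $x=y=(\sqrt{\sin\gamma_k})_k$. Positivity for a vanishing angle follows by continuity. This proves (a), and it shows that (9) and (12) are also sufficient in the boundary case. For an extremal $F$, all $t_k=0$.

We record three facts about $F_{\gamma,\zeta}$ which follow from this calculation.

- Edge $k$ is tight exactly when $\gamma_k+\psi\le\pi$, and strongly tight exactly when $\gamma_k+\psi<\pi$.
- If it is not strongly tight, then $\beta\ne0$ and exactly one of $a_{ij},a_{ji}$ vanishes.
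- No row or column of $A$ is zero.

So (7) says that at least two edges are tight. In the boundary case $q$ has a unique zero $v$. A form of the boundary shape has $q'\geq0$ vanishing at this $v$ only if
$$g'=h'v_1,\quad\theta'=(h'+s_3')v_2,\quad c'=-s_3'v_3,\quad h_3'=h'v_1^2+(h'+s_3')v_2^2+s_3'v_3^2.\tag{14}$$
Conversely, (14) with $h',s_3'\geq0$ gives $q'\ge0$.

*Step 4: condition (7) is necessary.* Suppose that it fails.

In the interior case, consider the normal forms $F'$ with $A'$ proportional to $A$. They form a five-dimensional space, with coordinates $h_1',h_2',h_3',\theta'$ and the factor of proportionality. At most one edge is tight, and (5) on that edge imposes three real linear conditions. The solutions form a space of dimension at least two. Those near $F$ satisfy (3), hence are positive. So $F$ is not extremal in $\mathcal P$.

In the boundary case, edges 1 and 2 are slack. Take $A'=\lambda A$ and $h'=\tau h$, and define $g',\theta',h_3'$ by (14). This gives a plane of forms through $F$. Near $F$ they satisfy (9) and (12), so they are positive by (13). Again $F$ is not extremal in $\mathcal P$.

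*Step 5: a form dominated by $F$ is covariant.* Assume (7), put $F=F_{\gamma,\zeta}$ in normal form, and let $0\le G\le F$. Split $G$ into components according to their transformation under $(x,y)\to(Dx,Dy)$. The monomial $x_a\bar x_by_c\bar y_d$ has weight $e_a-e_b+e_c-e_d$.

In the interior case, $\nabla G=0$ at every point $(D\mathbf 1,D\mathbf 1)$. Averaging over $D$ against a character shows that each component has zero gradient at $(\mathbf 1,\mathbf 1)$.

In the boundary case, take the curve (11) with $q(v)=0$. Along it and its translates, $G=O(t^6)$. A non-negative polynomial satisfies $|\nabla G|^2\le\text{const}\cdot G$ on bounded sets. Hence each component has gradient $O(t^3)$ along the curve. Each derivative used below has terms of the form $\text{coefficient}\times t^m(1+O(t^2))$, with a common $m\le2$. It therefore gives the same linear equation as in the interior case.

In the rest of this step, $i,j,k$ are any distinct indices. Up to complex conjugation there are three kinds of non-zero weight.

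- Weight $2e_i-2e_j$ has the single monomial $x_i\bar x_jy_i\bar y_j$. Its coefficient vanishes.
- Weight $2e_i-e_j-e_k$ has the monomials $x_i\bar x_jy_i\bar y_k$ and $x_i\bar x_ky_i\bar y_j$. The derivatives in $\bar x_j$ and $\bar x_k$ show that both coefficients vanish.
- The component of weight $e_i-e_j$ is
$$\sum_l\mu_l\,x_i\bar x_j|y_l|^2+\sum_l\nu_l\,|x_l|^2y_i\bar y_j+\xi\,x_i\bar x_ky_k\bar y_j+\xi'\,x_k\bar x_jy_i\bar y_k .$$

In the last case, the derivatives in $\bar x_i,x_j,\bar y_i,y_j$ give $\nu_i=\nu_j=\mu_i=\mu_j=0$. Those in $x_k,\bar x_k,y_k$ give $\nu_k+\xi'=\nu_k+\xi=\mu_k+\xi=0$. So the component equals
$$\mu_k\,(x_iy_k-x_ky_i)\,\overline{(x_jy_k-x_ky_j)}.\tag{15}$$

Each of the edges $\{1,3\}$ and $\{2,3\}$ carries a zero of $F$ at which $x$ and $y$ are not parallel. If a coefficient $a_{lm}$ on the edge vanishes, take $(x,y)=(e_m,e_l)$. Otherwise the edge is strongly tight, and we take a point of its circle. By (4), parallel vectors there would require $c=\theta=0$.

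One of the edges $\{i,k\}$ and $\{j,k\}$ therefore carries such a zero, say $\{i,k\}$. The gradient of (15) vanishes at this zero, by the same averaging. Its derivatives in $\bar x_j$ and $\bar y_j$ are
$$\mu_k(x_iy_k-x_ky_i)\,\bar y_k\qquad\text{and}\qquad-\mu_k(x_iy_k-x_ky_i)\,\bar x_k.$$
Since $(x_k,y_k)\neq(0,0)$, we get $\mu_k=0$. Thus $G$ is covariant.

*Step 6: it is a multiple of $F$.* By Steps 1 and 2, $G$ has the same normal shape as $F$. We mark its parameters with primes. Applying (5) to two tight edges gives $h_i'=\tau h_i$ for all $i$, with a single $\tau$.

In the interior case it follows that $g_k'=\tau g_k$. In the boundary case $0\le q'\le q$, so (14) holds for both forms. This gives $g'=\tau g$ and $(s_3'-\tau s_3)(v_2^2+v_3^2)=0$. Since $(c,\theta)\ne(0,0)$, we obtain $s_3'=\tau s_3$.

On every edge governed by (8) we have $s_k'=\lambda_ks_k$ and $c'=\lambda_kc$. For a slack edge this holds because one of its two coefficients $a$ vanishes. On a tight edge, the real part of (5) is
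$$\lambda_ks_k+\tau g_k=(\tau w_k+\lambda_k\sigma_k)\operatorname{Re}\omega_k .$$
Subtracting $\tau$ times the same equation for $F$ yields
$$(\lambda_k-\tau)(s_k-\sigma_k\operatorname{Re}\omega_k)=0.$$
The second factor is positive, since $s_k>0$ and $(c,\theta)\ne(0,0)$. Hence $\lambda_k=\tau$, and so $c'=\tau c$ and $\theta'=\tau\theta$. Slack edges occur only when $c\ne0$, so $\lambda_k=\tau$ on them too. Thus $G=\tau F$.

An extremal decomposable map sends rank-one matrices to matrices of rank at most one. Here $\Phi(e_1e_1^\dagger)$ has rank at least two, so $F$ is indecomposable. This completes (b).

*Step 7: the zeros.* We claim that for an extremal $F_{\gamma,\zeta}$, a zero of $C$ in the interior of $\Delta$ is the only singular zero in $\Delta$.

Such a zero is singular because $C\ge0$. By Steps 1 and 3, we may assume that all $\gamma_k>0$ and that the zero is $p\propto(\sin\gamma_k)_k$. A second singular zero would make $C$ vanish on the line through the two points. As $C\geq0$ on $\Delta$, every point of this line would be singular. By Lemmas 3 and 1, the line would then meet the boundary at the zeros of two strongly tight edges, say 1 and 2.

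By (2), the zero on edge $k$ has $p_j/p_i=\sqrt{a_{ji}/a_{ij}}$. Write $\beta=R\sin\chi$ with $\chi=\pm\psi$. The line is $p_3=r_2p_1+r_1p_2$, where
$$r_2=\frac{a_{31}}{\sigma_2}=\cos\gamma_2+\sin\gamma_2\tan\frac{\gamma_2+\chi}2,\qquad r_1=\frac{a_{32}}{\sigma_1}=\cos\gamma_1+\sin\gamma_1\tan\frac{\gamma_1-\chi}2 .$$
However,
$$r_2\sin\gamma_1+r_1\sin\gamma_2-\sin\gamma_3=\sin\gamma_1\sin\gamma_2\Big[\tan\frac{\gamma_2+\chi}2+\tan\frac{\gamma_1-\chi}2\Big]>0,$$
because the two half-angles lie in $(-\pi/2,\pi/2)$ and have positive sum. So the line misses the interior zero, which proves the claim.

The zeros of an extremal $F_{\gamma,\zeta}$ are therefore:

- one two-dimensional torus $\{(Dx,Dy)\}$, present exactly when all $\gamma_k>0$;
- one circle for each strongly tight edge;
- the point $(e_m,e_l)$ for each vanishing coefficient $a_{lm}$.

*Step 8: exposedness and equivalence.* Suppose that all $\gamma_k>0$ and (7) is strict. Then two edges are strongly tight. By the second case of Lemma 1(b), Steps 5 and 6 use only that $G$ is positive and vanishes at the zeros of $F$. So $F$ is exposed.

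If all $\gamma_k>0$ and equality holds in (7), at most one edge is strongly tight. The vectors $z$ at the zeros span at most two dimensions, so some $|\sum c_iz_i|^2\neq0$ vanishes at all of them. If $\gamma_3=0$, then $|\pi_3|^2$ vanishes at all zeros. In neither case is $F$ exposed. This proves (c).

For (d), put both forms in interior normal form. A filtering $(P,Q)$ between them must preserve the only two-dimensional component of the zero set, which is
$$\{(x,x):|x_1|=|x_2|=|x_3|\}.$$
The hermitian forms vanishing on these $x$ are the traceless diagonal ones. The kernels of their rank-two members are the coordinate axes. Hence $P$ permutes the axes, and it is a scalar times a permutation times a diagonal unitary. Also $Qx$ is parallel to $Px$ on the torus, so $Q\propto P$.

Such a filtering rescales $F$, permutes the $h_k$, and multiplies $(c,\theta)$ by the sign of the permutation. This gives (d), the converse being clear from (6). ∎

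### A. PPT entangled states detected by the family

The witness of a form $F$ is $W_F=\sum|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$. Its expectation in $\bar x\otimes y$ is $F(x,y)$. We write $\langle\rho,F\rangle=\operatorname{Tr}(\rho W_F)$ and leave states unnormalized. The states invariant under all $\bar D\otimes D$ are [13,14]
$$\rho(X,Y)=\sum_{i\ne j}X_{ij}|ji\rangle\langle ji|+\sum_{i,j}Y_{ij}|ii\rangle\langle jj|,\qquad X_{ij}\ge0,\quad Y\succeq0 .$$
For covariant $F$ we have $\langle\rho,F\rangle=\sum a_{ij}X_{ij}+\operatorname{Tr}(HY)$. The PPT condition is $X_{ij}X_{ji}\ge|Y_{ij}|^2$.

Averaging the product vector $\bar x\otimes y$ over the symmetry gives the state $\rho_{x,y}$, with $X_{ij}=|y_ix_j|^2$ and $Y=zz^\dagger$. These states generate the closed cone $\mathcal S$ of separable invariant states, which is dual to $\mathcal P$.

Let $M(Y)$ be the matrix with diagonal entries $Y_{ii}$ and off-diagonal entries $-|Y_{ij}|$. Let $\mathcal B$ be the set of invariant PPT states with $M(Y)\succeq0$. Johnston and MacLean proved that $\mathcal B\subset\mathcal S$ [13]. The condition $M(Y)\succeq0$ can be tested on non-negative vectors, so $\mathcal B$ is a closed convex cone. It contains every $\rho_{x,y}$ with $z_1z_2z_3=0$.

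**Theorem 2.** For a state $\rho=\rho(X,Y)$, the following are equivalent.

(i) $\rho$ is separable.

(ii) $\rho$ is PPT, and $\langle\rho,F\rangle\ge0$ for all diagonal filterings $F$ of the exposed forms $F_{\gamma,\zeta}$.

(iii) $\rho-\rho_{x,y}\in\mathcal B$ for some $x,y\in\mathbb C^3$.

The sufficient condition of [13] thus becomes exact once a single product term is removed.

**Proof:** Being a PPT state is equivalent to having non-negative pairing with all squares. Every parameter satisfying (7) is a limit of exposed ones. So (i) and (ii) are equivalent by Theorem 1 and duality. Clearly (iii) implies (i).

The states satisfying (iii) form a closed set, since both summands are bounded by $\rho$. It remains to prove (iii) for $\rho$ in the interior of $\mathcal S$. There $Y\succ0$ and $X_{ij}X_{ji}>|Y_{ij}|^2$. Write
$$X_{ij}=m_ke^{\eta_k},\qquad X_{ji}=m_ke^{-\eta_k},\qquad\eta=\eta_1+\eta_2+\eta_3.$$
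After relabelling, $\eta\ge0$. Let $\rho^{(t)}$ be obtained by replacing $\eta_3$ with $\eta_3+t$. Membership of $\mathcal B$ does not depend on $t$.

Suppose first that $\rho^{(t)}\in\mathcal S$ for all $t\ge0$. By Carathéodory's theorem, it is a sum of at most 15 states $\rho_{x,y}$. Hölder's inequality gives, for the sum over these terms,
$$\sum|z_1z_2z_3|^{2/3}\le\big(X_{21}X_{32}X_{13}\,e^{-t}\big)^{1/3}\longrightarrow0 .$$
Passing to a limit, $Y$ is a sum of matrices $zz^\dagger$ with $z_1z_2z_3=0$. Hence $\rho\in\mathcal B$.

Otherwise $\rho^{(t)}$ lies on the boundary of $\mathcal S$ for some $t>0$. It is then annihilated by an extreme ray of $\mathcal P$. This ray is not a square, because the strict inequalities above persist. So $\rho^{(t)}$ is a sum of states $\rho_{x,y}$ over zeros of a filtered $F_{\gamma,\zeta}$. By Step 7, at most one orbit of zeros has $z_1z_2z_3\ne0$. If no such term occurs, then $\rho\in\mathcal B$. If it does occur, then $\rho^{(t)}-\rho_{x,y}\in\mathcal B$ for that term.

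Write $|y_ix_j|^2=n_ke^{\varphi_k}$ and $|y_jx_i|^2=n_ke^{-\varphi_k}$, where $n_k=|z_iz_j|$ and $\sum\varphi_k=0$. The rescalings $x_i\to d_ix_i$, $y_i\to y_i/d_i$ with $d_i>0$ fix $z$ and produce every $\varphi$ with zero sum. For a state with parameters $m_k,\eta_k$, the conditions on the $X$-part of the remainder are
$$m_k\ge n_k,\qquad m_k^2+n_k^2-2m_kn_k\cosh(\eta_k-\varphi_k)\ge|Y_{ij}-z_i\bar z_j|^2.\tag{16}$$
For $\rho^{(t)}$ they hold with differences $\eta_k-\varphi_k$ whose sum is $\eta+t$. Multiplying these differences by $\eta/(\eta+t)$ preserves (16) and makes their sum $\eta$. The new differences are therefore realized for $\rho$ by a rescaling, and (iii) follows. ∎

The examples of [5] have the form $\tilde\rho=\rho+\rho^\Gamma-\operatorname{diag}\rho$, where $\rho=\rho(X,Y)$ and $\Gamma$ transposes the first factor. Such a state is separable exactly when $\rho$ is (compare [14]). In one direction, $\rho$ is the average of $\tilde\rho$ over the symmetry. In the other, choose $x$ real in each term $\rho_{x,y}$ and average only over diagonal sign matrices. Covariant witnesses have the same value on $\rho$ and $\tilde\rho$, so Theorem 2 is exact for these examples.

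Consider the one-parameter family constructed in [5] for Osaka's map, with its parameter written as $t>0$. It has
$$\begin{gathered}X_{12}=(2+5t)^2,\quad X_{21}=t^2,\quad X_{31}=9t^2,\\X_{13}=X_{23}=(1+t)^2,\quad X_{32}=(1+2t)^2,\end{gathered}$$
and $Y_{ij}=\sqrt{X_{ij}X_{ji}}$ for $i\ne j$. The matrix $Y$ has rank two. Hence $\det M(Y)=-4Y_{12}Y_{23}Y_{13}<0$, and the state is not in $\mathcal B$.

If (iii) held with $z_1z_2z_3\ne0$, then (16) and $m_k=|Y_{ij}|$ would force $\eta_k=\varphi_k$, and so $\eta=0$. But $e^{\eta}=3(2+5t)/(1+2t)\neq1$. These states are therefore entangled, and detected by our family, for every $t>0$. The range reported in [5] begins near $t=0.326$.

We now turn to states that require the new maps. Say that a positive map *misses* $\rho$ if every filtering of its form, diagonal or not, has non-negative pairing with $\rho$. The adjoint map applied to the second party then gives a positive operator, whatever local filters are first applied to $\rho$.

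For an exposed $F=F_{\gamma,\zeta}$, let $\rho_0$ be a sum of states $\rho_{x,y}$, with one zero taken from each of the finitely many orbits in Step 7. Put
$$\rho_\varepsilon=\rho_0-\varepsilon I.$$
Perturbing a separable state on an exposed face is a familiar device; see [6,8].

**Theorem 3.** For small $\varepsilon>0$, $\rho_\varepsilon$ is a PPT state detected by $F$. Let $\mathcal F$ be a set of covariant positive maps, each possibly composed with transposition. Every member of $\mathcal F$ misses $\rho_\varepsilon$ for all sufficiently small $\varepsilon>0$ in each of the following cases.

(a) $\mathcal F$ is finite and contains no map equivalent to $F$.

(b) $\mathcal F$ is a semialgebraic family with at most three parameters, and $(\gamma,\zeta)$ lies outside a set of dimension at most three that depends on $\mathcal F$.

Choi's map is not exposed. So (a) applies, for every exposed $F_{\gamma,\zeta}$, to all the maps of [2,4,5] at once. Part (b) applies to the whole family of [6], and shows that the four parameters in Theorem 2 cannot be reduced.

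**Proof:** By exposedness, $\langle\rho_0,G\rangle>0$ for every non-zero positive form $G$ that is not a multiple of $F$. In particular this holds for all decomposable $G$, so $\rho_0$ and $\rho_0^\Gamma$ are positive definite. Also $\langle\rho_\varepsilon,F\rangle=-\varepsilon\operatorname{Tr}W_F<0$.

Let $Z$ be the set of all filterings of members of $\mathcal F$. It suffices to prove $F\notin\overline Z$. In that case $\langle\rho_0,\cdot\rangle$ has a positive minimum on the unit sphere of $\overline Z$, and the inequality persists for $\rho_\varepsilon$.

The filters form a real algebraic group of dimension 36. Every covariant form is fixed by the five-dimensional subgroup of pairs $(\mu D,\mu'D)$ with $|\mu\mu'|=1$. So each orbit in $Z$ has dimension at most 31. By Step 8, the orbit of $F$ has dimension exactly 31.

For a non-empty semialgebraic set $Z$ one has $\dim(\overline Z\setminus Z)<\dim Z$ [17]. In case (a), the invariant set $\overline Z\setminus Z$ is thus too small to contain the orbit of $F$, and $F\notin Z$ by assumption.

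In case (b), $\dim\overline Z\le34$. By Theorem 1(d), the orbits belonging to a four-dimensional set of parameters fill a set of dimension 35. The semialgebraic set of parameters with $F_{\gamma,\zeta}\in\overline Z$ therefore has dimension at most three. ∎

As an example, take the right triangle with sides $3,4,5$ and $\zeta=2i$. Then $\kappa=3/2$, $R=5/2$, and all three edges are strongly tight. Formula (6), multiplied by 10, gives the exposed map
$$B\mapsto\begin{pmatrix}10b_{11}+45b_{22}+18b_{33}&-25b_{12}&-40b_{13}\\-25b_{21}&5b_{11}+10b_{22}+49b_{33}&-45b_{23}\\-40b_{31}&-45b_{32}&50b_{11}+25b_{22}+10b_{33}\end{pmatrix}.$$
Take the interior zero with $z=(3,4,5)$. Add the zeros on the edges $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, scaled so that $|z_iz_j|=3,15,35$ respectively. The resulting $\rho_0$ has
$$X=\begin{pmatrix}\cdot&13&40\\21&\cdot&45\\24&69&\cdot\end{pmatrix},\qquad Y=\begin{pmatrix}27&15&30\\15&54&55\\30&55&75\end{pmatrix}.$$
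The three edge terms alone give $Y\succeq3I$. The inequalities $(X_{ij}-\frac12)(X_{ji}-\frac12)\ge Y_{ij}^2$ hold on all three edges. Hence $\rho_\varepsilon$ is bound entangled for $0<\varepsilon\le\frac12$.

### B. Robustness under noise

For these states the tolerance to white noise can be found exactly. Let $T=\operatorname{Tr}\rho_0$, and consider
$$(1-p)\frac{\rho_\varepsilon}{T-9\varepsilon}+p\,\frac I9,\qquad0\le p<1 .$$
This is a positive multiple of $\rho_0+sI$, where $s$ has the sign of $p-9\varepsilon/T$. For $s\ge0$ it is separable, and for $s<0$ it is detected by $F$. So it is entangled if and only if $p<9\varepsilon/T$. In the example $T=368$, and the threshold at $\varepsilon=\frac12$ is $9/736$.

The conclusions of Theorem 3 also survive noise that breaks the symmetry. For small $\varepsilon$, all the inequalities in its proof are strict and uniform over compact sets. They therefore hold on an open neighbourhood of $\rho_\varepsilon$ among all two-qutrit states.

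## IV. Conclusions

We have found every extremal positive map on $M_3$ with the diagonal symmetry of Choi's map. The indecomposable ones are the diagonal filterings of (6) subject to (7). This replaces the single equivalence class of [4,5] and the two-parameter family of [6] by a complete four-parameter list. The list gives an exact separability criterion for the corresponding states, and it reveals open sets of bound entangled states that those earlier maps miss under all local filters.

The classification does not cover maps without this symmetry, or higher dimensions. The range of $\varepsilon$ for which the earlier maps fail in Theorem 3 comes from compactness and is not explicit. A natural next case is covariance under diagonal sign matrices only.

## References

1. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).
2. M.-D. Choi, Linear Algebra Appl. **12**, 95 (1975); M.-D. Choi and T.-Y. Lam, Math. Ann. **231**, 1 (1977).
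3. K.-C. Ha, *Notes on extremality of the Choi map*, arXiv:1306.0945.
4. H. Osaka, Publ. RIMS **28**, 747 (1992).
5. R. Sengupta and Arvind, *Extremal extensions of entanglement witnesses: Unearthing new bound entangled states*, arXiv preprint (June 2011).
6. K.-C. Ha and S.-H. Kye, arXiv:1108.0130; arXiv:1211.5675.
7. S.-J. Cho, S.-H. Kye and S. G. Lee, Linear Algebra Appl. **171**, 213 (1992).
8. Ł. Skowronek, arXiv:1605.05254.
9. D. Chruściński, M. Marciniak and A. Rutkowski, *Generalizing Choi-like maps*, Acta Math. Vietnam. **43**, 661 (2018).
10. A. Bera, G. Scala, G. Sarbicki and D. Chruściński, arXiv:2212.03807; G. Scala, A. Bera, G. Sarbicki and D. Chruściński, arXiv:2312.02814.
11. A. Buckley and K. Šivic, arXiv:1611.09513; A. Buckley, arXiv:2112.12643.
12. M. F. Sacchi, arXiv:2607.12470; A. Rutkowski, arXiv:2611.28700.
13. N. Johnston and O. MacLean, arXiv:1807.06897.
14. S. Singh and I. Nechita, arXiv:2010.07898; A. Gulati, I. Nechita and S. Singh, arXiv:2501.04786.
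15. J. Britz and M. Laurent, arXiv:2512.06551.
16. M. Marciniak, *Rank properties of exposed positive maps*, Linear Multilinear Algebra **61**, 970 (2013).
17. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Section 2.8.
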